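\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sub}{\subset}
\newcommand{\nb}{\overline{\nabla}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Null}{Null}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
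\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title{The general point of a complex noncommutative two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Polishchuk attached to a complex noncommutative two-torus $T$ the category $\Qcoh(\eta_T)$ of sheaves at its general point, and identified its objects of finite rank with finitely presented modules over a right semihereditary ring $R_P$. We determine both the category and the ring. The category is the quotient of the category of modules over $\varinjlim M_{2^n}(\C)$ by the modules of rank zero, and $R_P$ is the corresponding ring of quotients. In particular, neither depends on $T$. We deduce that $R_P$ is not von Neumann regular, which answers a question of Polishchuk. We also prove his conjecture that $R_P$ has a convergent subalgebra with $K_0=\R$ embedded in the $II_1$ factor of $P$, and we show that this subalgebra does not depend on $T$ either.
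\end{abstract}
\maketitle

\section*{Introduction}

Let $T=T_{\theta,\tau}$ be a noncommutative two-torus with irrational parameter $\theta$ and complex structure $\tau$. Holomorphic vector bundles on $T$ form an abelian category $\Vect(T)$, derived equivalent to the category of coherent sheaves on the elliptic curve $E=\C/(\Z+\Z\tau)$ (see \cite{PS}, \cite{P1}). In \cite{P} Polishchuk extended the real-valued rank to ind-objects of $\Vect(T)$ and studied the quotient $\Qcoh(\eta_T)$ by the ind-objects of rank zero. His main theorem says that projective objects of finite rank in this quotient are classified by their rank, and that for any such $P\neq0$ the subcategory $\Qcoh^f(\eta_T)$ of objects of finite rank is equivalent to the category of finitely presented modules over the right semihereditary ring $R_P=\End(P)$. This ring takes the place of the field of rational functions. He asked whether it is von Neumann regular. For a bundle $P$ he also conjectured that $R_P$ has a ``convergent'' subalgebra with the same group $K_0=\R$ which embeds into the $II_1$ factor generated by the smooth endomorphisms of $P$.

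Our main result identifies the ring and the whole category. Let $D=\varinjlim M_{2^n}(\C)$, with unital transition maps and with the matrix rank normalized by $\rk 1=1$. Call a right ideal of $D$ {\it full} if it contains elements of rank arbitrarily close to $1$. Let $\Null$ be the class of $D$-modules in which every element has a full annihilator. We prove that for all $\theta$, $\tau$ and $P$ as above
$$\Qcoh(\eta_T)\simeq \Mod(D)/\Null,\qquad R_P\simeq\RR:=\varinjlim_{I\ \mathrm{full}}\Hom_D(I,D)$$
(see Theorem \ref{main-thm}). Thus, although $\Vect(T)$ determines the curve $E$, any two of these tori are birationally equivalent, in the sense that their categories $\Qcoh(\eta_T)$ are equivalent. The question of regularity then becomes a computation with matrices, and the answer is negative: $R_P$ is not even left semihereditary (see Theorem \ref{nonreg-thm}). Its completion in the rank metric, however, is von Neumann's continuous regular ring (see Corollary \ref{compl-cor}).

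Next, we prove the conjecture. The convergent subalgebra $R'_P$ consists of the elements of $R_P$ that are bounded in the $L^2$-norm. It is weakly dense in the factor, it has $K_0(R'_P)=\R$, and every element of $R_P$ is a quotient of two of its elements (see Theorem \ref{conj-thm}). Moreover, the isomorphism $R_P\simeq\RR$ can be chosen to carry $R'_P$ onto the subalgebra of bounded elements of $\RR$ (see Theorem \ref{univ-thm}).

The proofs rest on two theorems about bundles. The first says that up to an arbitrarily small rank a bundle $V$ has the form $\Hom(F,V)\otimes N$, compatibly with all of its endomorphisms (see Theorem \ref{tiling-thm}). The second is an analogue of Runge's theorem: a smooth map of bundles can be approximated in the operator norm by holomorphic maps defined on subbundles of almost full rank (see Theorem \ref{runge-thm}).

We know of no earlier progress on Polishchuk's question or conjecture. Sheaves of irrational slope on $E$ are studied from another point of view in \cite{DJL}, and a different notion of a meromorphic function on $T$ appears in \cite{Ro}. The closest algebraic results are those of Elek \cite{El1} and of Ara and Claramunt \cite{AC}, who identify various rank completions with von Neumann's ring. Our statement concerns the ring before completion, which approximation in rank does not determine. It is rather an analogue of the finitary versions of Dye's theorem in \cite{Roy} and \cite{dJS}. The idea of tiling in several passes, each covering a fixed share of what remains, is due to Ornstein and Weiss \cite{OW}; for a related notion of hyperfiniteness of modules see \cite{El2}.

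The paper is organized as follows. Section \ref{tiling-sec} contains the tiling theorem. In section \ref{gen-sec} we use it to describe $\Qcoh(\eta_T)$ and $R_P$. Section \ref{conv-sec} deals with Runge approximation and the convergent subalgebra.

\section{Tilings of holomorphic bundles}\label{tiling-sec}

After collecting the known facts that we need, we construct in \ref{twist-sec} a functorial filtration of bundles of bounded slope. In \ref{split-sec} we split most of this filtration functorially.

\subsection{Preliminaries}

We always assume that $\theta$ is irrational and $\operatorname{Im}\tau<0$. Modules are right modules. The algebra $A=A_\theta$ consists of series in the monomials $U_1^mU_2^n$ with rapidly decreasing coefficients, where $U_1U_2=e^{2\pi i\theta}U_2U_1$. The trace $\tr$ is the constant term, and the derivation $\delta$ multiplies $U_1^mU_2^n$ by $2\pi i(m\tau+n)$. A {\it bundle} is a finitely generated projective $A$-module with an operator $\nb$ such that $\nb(va)=\nb(v)a+v\delta(a)$. A {\it sheaf} is an ind-object of $\Vect(T)$; it can also be viewed as an $A$-module with such an operator. Morphisms of sheaves are called {\it holomorphic maps}. The {\it corank} of a morphism, or of a subobject, is the rank of the cokernel.

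We use the following facts about bundles (see \cite{PS}, \cite{P1} and section 1 of \cite{P}).

\smallskip\noindent
(B1) $\Vect(T)$ is abelian, $D^b(\Vect(T))\simeq D^b(E)$, and subbundles are direct summands as $A$-modules. The class $[X]=(\deg X,\rk X)$ of $X\in D^b(E)$ lies in the lattice $\Lambda=\{(m,m\theta+n): m,n\in\Z\}\sub\R^2$, and
$$\chi(X,Y)=\rk X\deg Y-\deg X\rk Y.$$
The slope of a bundle is $\mu=\deg/\rk$. Each primitive vector of positive rank is the class of a stable bundle. An object of $D^b(E)$ is called (semi)stable if it is a shift of a (semi)stable coherent sheaf. Indecomposable objects are semistable, and $X$ is stable iff $\End X=\C$. If $X,Y$ are semistable and $\chi(X,Y)\ne0$, then $\Hom^*(X,Y)$ is concentrated in a single degree. For bundles this degree is $0$ when $\mu(X)<\mu(Y)$.

\smallskip\noindent
(B2) If $X,Y$ are stable and $\Hom^*(X,Y)$ is nonzero and concentrated in degree $0$, then a generic morphism $X\to Y$ has a semistable cone. A map of bundles whose cone is semistable of positive rank is injective (\cite{P}, Lemmas 1.3.2 and 1.1.2).

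\smallskip\noindent
(B3) For bundles $V,V'$ there are subbundles $V_1\sub V$ of arbitrarily small corank with $\Ext^1(V_1,V')=0$. If $V\neq0$ they can be taken to be proper (\cite{P}, Lemma 1.3.3).

\smallskip\noindent
(B4) There is a countable set of bundles such that every bundle is a quotient of one of them. One can take the finite direct sums of terms of an ample sequence (\cite{P1}, section 3.1).

\smallskip
Write $\QQ=\Qcoh(\eta_T)$. The rank of sheaves is additive in exact sequences and continuous under filtering unions (\cite{P}, Theorem 2.5.1). Hence $\QQ$ is a Grothendieck category, and the rank has the same properties in $\QQ$. A {\it quasi vector bundle} is a filtering union of bundles; {\it we always require it to have finite rank}. The next two facts are proved in sections 2.6, 2.7, 3.1 and 3.2 of \cite{P}.

\smallskip\noindent
(Q1) A subsheaf of a quasi vector bundle is a quasi vector bundle, and so is a quotient by a subbundle. A morphism $M\to M'$ in $\QQ$ between quasi vector bundles is given by a holomorphic map $M_1\to M'$ on a subsheaf $M_1\sub M$ of corank zero. Two such maps give the same morphism iff they agree on their common domain. In particular, a morphism is holomorphic on subbundles of arbitrarily small corank, and a monomorphism is injective on them.

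\smallskip\noindent
(Q2) Up to isomorphism, the quasi vector bundles are exactly the projective objects of finite rank in $\QQ$. They are classified by their rank, and every $t\ge0$ is the rank of a subsheaf of a bundle. Consequently, $M$ is a direct summand of $M'$ in $\QQ$ whenever $\rk M\le\rk M'$, and every nonzero quasi vector bundle generates $\QQ$.

\smallskip
For sheaves, $\Hom$ without a subscript denotes holomorphic maps.

\subsection{Exhausting a bundle by spherical twists}\label{twist-sec}

A stable bundle $W$ defines an autoequivalence $\Tw_W$ of $D^b(E)$ and a natural transformation $\id\to\Tw_W$ fitting into exact triangles
$$\Hom^*(W,X)\otimes W\to X\to\Tw_W X$$
(see \cite{ST}).

\begin{lem}\label{twist-lem}
For all $L,\la>0$ there are stable bundles $W_1,\dots,W_n$ with the following property. Put $\Phi_0=\id$ and $\Phi_j=\Tw_{W_j}\Phi_{j-1}$. Then for every indecomposable bundle $V$ with $|\mu(V)|\le L$ all the $\Phi_jV$ are bundles, $\mu(W_j)<\mu(\Phi_{j-1}V)$, the sequences
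\begin{equation}\label{twist-seq}
0\to\Hom(W_j,\Phi_{j-1}V)\otimes W_j\to\Phi_{j-1}V\to\Phi_jV\to0
\end{equation}
are exact, and $\rk\Phi_nV\le\la\rk V$.
\end{lem}

\begin{proof}
We prove this for $\la=3/4$, together with a bound on $|\mu(\Phi_nV)|$ independent of $V$. The general case follows by iteration, since $\Phi_nV$ is again indecomposable.

Choose a convergent $p/q>\theta$ of $\theta$ so far out that $q\ge3$ and $\beta=p-q\theta$ satisfies $L\beta<1$. The next convergent has denominator at least $q+1$, so $\beta(q+L\beta)<\beta(q+1)<1$. Let $n\geq 1$ be maximal with $n\beta(q+L\beta)<1$. Then $n\beta(q+L\beta)\ge1/2$, and hence $n\beta(q-L\beta)\ge1/4$.

Let all the $W_j$ be equal to a stable bundle $W$ of class $(-q,\beta)$. We have $[\Phi_jV]=[V]-j\chi(W,V)[W]$. Therefore, for $0\le j\le n$,
$$\chi(W,\Phi_jV)=(q+\beta\mu(V))\rk V>0,$$
$$\rk\Phi_jV/\rk V=1-j\beta(q+\beta\mu(V))\ge1-n\beta(q+L\beta)>0.$$
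Each $\Phi_jV$ is indecomposable, hence semistable. So (B1), (B2) and induction on $j$ show that it is a bundle and that \eqref{twist-seq} is exact. The formulas also give $\rk\Phi_nV\le\frac34\rk V$. Finally, $|\deg\Phi_nV|/\rk V$ is bounded above and $\rk\Phi_nV/\rk V$ is bounded away from zero, which bounds the slope.
\end{proof}

\subsection{The tiling theorem}\label{split-sec}

A holomorphic map of bundles $\nu:N\to F$ defines for every bundle $V$ a map
$$\kappa_V:\Hom(F,V)\otimes N\to V,\qquad h\otimes x\mapsto h\nu(x),$$
which is natural in $V$.

\begin{thm}\label{tiling-thm}
For every bundle $V$ and every $\eps>0$ there exists $\nu:N\to F$ such that $\kappa_V$ is injective of corank $<\eps$.
\end{thm}

By taking a direct sum one can treat any finite set of bundles with the same $\nu$.

\begin{proof}
Let $V_\alpha$ be the indecomposable summands of $V$, and choose $C\ge1$ with $|\mu(V_\alpha)|\le C$ for all $\alpha$. Fix $0<\la<1/10$, put $M=C/\la$, and consider the open convex set
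$$\Omega=\{(-x,y):\ 1-4\la<x<1-3\la,\ \ x/2M<y<x/M\}.$$
Primitive lattice vectors have positive asymptotic density in dilates of such a set. So there is $d_0$ such that $d\Omega$ contains a primitive vector of $\Lambda$ for all $d\ge d_0$. Since $\theta$ is irrational, we can choose $L\ge2M$ so large that every $(-d,\rho)\in\Lambda$ with $d>0$ and $L|\rho|\le d$ has $d\ge d_0$. Apply Lemma \ref{twist-lem} to $L$ and $\la$.

\smallskip\noindent
{\bf Step 1}. {\it For each $j$ there are a stable bundle $F_j$ with $|\mu(F_j)|\le L$ and a map $\psi_j:W_j\to\Phi_{j-1}F_j$ such that
\begin{equation}\label{psi-eq}
\Hom(F_j,V)\to\Hom(W_j,\Phi_{j-1}V),\qquad h\mapsto\Phi_{j-1}(h)\psi_j,
\end{equation}
is injective, and the dimension of its source is at least $1-6\la$ times that of its target.}

Consider the stable object $X=\Phi_{j-1}^{-1}W_j$, and write $[X]=(-d,\rho)$. If $B$ is an indecomposable bundle with $|\mu(B)|\le L$, then $\Hom^*(X,B)=\Hom^*(W_j,\Phi_{j-1}B)$ is concentrated in degree $0$ and has positive dimension $(d+\rho\mu(B))\rk B$. The slopes of stable bundles include $0$ and are dense in $\R$. Hence $d>0$ and $L|\rho|\le d$, so $d\ge d_0$.

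Let $F_j$ be a stable bundle with class in $d\Omega$. Then $-2M<\mu(F_j)<-M$, and
$$1-\la\le\frac{\chi(X,V_\alpha)}{d\rk V_\alpha}\le1+\la,\qquad 1-5\la<\frac{\chi(F_j,V_\alpha)}{d\rk V_\alpha}<1-2\la.$$
Both Euler characteristics are dimensions of $\Hom$ spaces, so the assertion about dimensions follows. By (B2) there is a morphism $\phi:X\to F_j$ with a semistable cone $Z$. We have $\chi(Z,V_\alpha)<0$, so $\Hom(Z,V_\alpha)=0$ by (B1). Thus $\phi^*:\Hom(F_j,V)\to\Hom(X,V)$ is injective, and we take $\psi_j=\Phi_{j-1}(\phi)$.

\smallskip\noindent
{\bf Step 2}. Since $|\mu(F_j)|\le L$, the natural map $F_j\to\Phi_{j-1}F_j$ is a surjection of bundles. By (B3) there is a subbundle $N_j\sub W_j$ with $\rk N_j\ge(1-\la)\rk W_j$ on which $\psi_j$ lifts to a map $\nu_j:N_j\to F_j$. Consider the map
\begin{equation}\label{sum-eq}
\bigoplus_{j=1}^n\Hom(F_j,V)\otimes N_j\to V
\end{equation}
defined by the $\nu_j$, and let $K_j=\ker(V\to\Phi_jV)$. By naturality, the composition of $h\nu_j$ with $V\to\Phi_{j-1}V$ is the restriction of $\Phi_{j-1}(h)\psi_j$ to $N_j$. So the $j$-th summand of \eqref{sum-eq} maps to $K_j$, and the induced map to
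$$K_j/K_{j-1}=\Hom(W_j,\Phi_{j-1}V)\otimes W_j$$
is the tensor product of \eqref{psi-eq} with the inclusion of $N_j$. Hence \eqref{sum-eq} is injective, with image of rank at least $(1-6\la)(1-\la)^2\rk V$. For small $\la$ its corank is less than $\eps$.

\smallskip\noindent
{\bf Step 3}. Take a bundle $N_0\neq0$ of very small rank and put $m_j=\lfloor\rk N_j/\rk N_0\rfloor$. By (Q2) and (Q1) there are holomorphic embeddings $N^{\oplus m_j}\to N_j$, where $N\sub N_0$ is a subbundle of arbitrarily small corank. For suitable $N_0$ and $N$ the restriction of \eqref{sum-eq} along these embeddings still has corank $<\eps$. This restriction is $\kappa_V$ for the induced map $\nu:N\to F=\bigoplus_jF_j^{\oplus m_j}$.
\end{proof}

\section{The category of sheaves at the general point}\label{gen-sec}

In this section $P$ is a nonzero quasi vector bundle and $R_P=\End_\QQ(P)$. For $r\in R_P$ we write $rP$ for the image of $r$ in $\QQ$.

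\subsection{Matrix subalgebras}

An isomorphism $\C^a\otimes X\simeq P$ in $\QQ$ gives a unital embedding $M_a(\C)\sub R_P$. We show how to enlarge this subalgebra so that it captures prescribed endomorphisms.

\begin{lem}\label{refine-lem}
Let $u:\C^a\otimes X\to P$ be an isomorphism in $\QQ$, where $X$ is a quasi vector bundle. Let $Q$ be a bundle, $P_0\sub P$ a subbundle, and $\eps>0$. Then there are $b\ge1$, a quasi vector bundle $Y$ and an isomorphism $w:\C^{2^b}\otimes Y\to X$ such that the resulting subalgebra $D'=\End(\C^a\otimes\C^{2^b})\sub R_P$ has the following property. If $r\in R_P$ and $s,g\in\Hom(Q,P_0)$ satisfy $rs=g$ in $\QQ$, then there is an idempotent $e\in D'$ with
$$re\in D',\qquad \rk eP>\rk\im(s)-\eps.$$
\end{lem}

\begin{proof}
Put $\la=\eps/(4a+1)$.

\smallskip\noindent
{\bf Step 1}. {\it Construction of $w$.} By (Q1) there is a subbundle $X_0\sub X$ of corank $<\la$ such that $u$ restricts to a holomorphic embedding $u_0:\C^a\otimes X_0\to V$, where $V\sub P$ is a subbundle containing $P_0$. Choose $\nu:N\to F$ such that $\kappa_B$ is injective of corank $<\la$ for $B=X_0,Q,V$.

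Let $Y$ be a quasi vector bundle of rank $2^{-b}\rk X$, and put $k=\lfloor\rk N/\rk Y\rfloor$. By (Q1) and (Q2) there are quasi vector bundles $X',Y'$ and isomorphisms in $\QQ$
\begin{equation}\label{three-eq}
\begin{gathered}
Y^{\oplus k}\oplus Y'\simeq N,\qquad (\Hom(F,X_0)\otimes N)\oplus X'\simeq X,\\
Y^{\oplus k'}\simeq(\Hom(F,X_0)\otimes Y')\oplus X',
\end{gathered}
\end{equation}
the second of which extends $\kappa_{X_0}$. The third exists for some $k'$ because, by the first two, the rank of its right-hand side is an integer multiple of $\rk Y$.

For a bundle $B$ put $H(B)=\Hom(F,B)\otimes\C^k$, and let $\kappa'_B:H(B)\otimes Y\to B$ be the restriction of $\kappa_B$. These morphisms of $\QQ$ are natural with respect to holomorphic maps. Since $\rk Y'<\rk Y$, for large $b$ they are monomorphisms of corank $<\la$ for $B=X_0,Q,V$. The isomorphisms \eqref{three-eq} combine into an isomorphism
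$$w:(H(X_0)\oplus\C^{k'})\otimes Y\to X$$
extending $\kappa'_{X_0}$. Comparing ranks we see that $H(X_0)\oplus\C^{k'}\simeq\C^{2^b}$.

\smallskip\noindent
{\bf Step 2}. {\it Construction of $e$.} The space $H_0=\C^a\otimes H(X_0)$ is a subspace of $\C^a\otimes\C^{2^b}$. By means of $H(u_0)$ it is also a subspace of $H(V)$. By naturality, $u(1\otimes w)$ and $\kappa'_V$ restrict to the same morphism $H_0\otimes Y\to P$, whose corank is less than $2a\la$. Thus $\dim(H(V)/H_0)\cdot\rk Y<2a\la$. Put
$$K=H(s)^{-1}(H_0)\cap H(g)^{-1}(H_0)\sub H(Q),\qquad H_1=H(s)(K)\sub H_0.$$
Then $K\otimes Y\to Q$ has corank less than $\la+4a\la=\eps$. Its image under $s$ is $H_1\otimes Y\sub P$, which therefore has rank greater than $\rk\im(s)-\eps$.

Let $\ell:H_1\to K$ be a linear section of $H(s)$. On $H_1\otimes Y$ we have
$$r\kappa'_V=rs\kappa'_Q(\ell\otimes1)=g\kappa'_Q(\ell\otimes1)=\kappa'_V(H(g)\ell\otimes1).$$
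So $r$ acts on $H_1\otimes Y$ by the linear map $H(g)\ell:H_1\to H_0$. Any idempotent $e\in D'$ with image $H_1$ has the required properties.
\end{proof}

Recall that $D=\varinjlim M_{2^n}(\C)$. This ring is von Neumann regular, so its finitely generated right ideals are generated by idempotents. For any unital embedding $D\sub R_P$ and any $x\in D$ we have $\rk xP=\rk x\cdot\rk P$.

\begin{defi}
A unital embedding of $\C$-algebras $D\sub R_P$ is {\it finitary} if for every $r\in R_P$ the right ideal $I_r=\{x\in D:\ rx\in D\}$ is full.
\end{defi}

\begin{prop}\label{finitary-prop}
There exists a finitary embedding $D\sub R_P$.
\end{prop}

\begin{proof}
Replacing $P$ by a subsheaf of corank zero, we can assume that it is the union of bundles $P_1\sub P_2\sub\cdots$. Form a sequence of pairs $(Q,P_m)$, with $Q$ in the countable set of (B4), in which every such pair occurs infinitely often. Starting from $P=\C\otimes P$, apply Lemma \ref{refine-lem} repeatedly, using at the $n$-th step the $n$-th pair and $\eps=1/n$. The resulting matrix algebras form a chain whose union is isomorphic to $D$.

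Let $r\in R_P$ and $\eps>0$. Then $r$ is holomorphic on a subbundle $B\sub P$ of corank $<\eps$, and both $B$ and $r(B)$ lie in some $P_m$. Choose a surjection $s:Q\to B$ with $Q$ in our countable set, and put $g=rs$. A step with $n>1/\eps$ that uses $(Q,P_m)$ gives $e\in I_r$ with $\rk eP>\rk P-2\eps$.
\end{proof}

\subsection{Equivalence with a quotient category of modules}

\begin{thm}\label{main-thm}
Fix a finitary embedding $D\sub R_P$. Then $M\mapsto M\otimes_DP$ induces a $\C$-linear equivalence
$$\Mod(D)/\Null\simeq\Qcoh(\eta_T)$$
sending $D$ to $P$. In particular, $R_P\simeq\RR=\varinjlim_{I\ \mathrm{full}}\Hom_D(I,D)$.
\end{thm}

\begin{proof}
The argument is a variant of the Gabriel--Popescu theorem (cf.\ \cite{Lo}). The functor $G(M)=M\otimes_DP$ is left adjoint to $\Gamma=\Hom_\QQ(P,-)$. Finitely presented $D$-modules are projective, so every short exact sequence of $D$-modules is a filtering inductive limit of split ones. Hence $G$ is exact.

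For a right ideal $I$ we have $G(D/I)=P/IP$, where $IP$ is the filtering union of the $xP$ with $x\in I$. So $G(D/I)=0$ iff $I$ is full. A module is the sum of its cyclic submodules, so the kernel of $G$ is $\Null$. In particular, $\Null$ is a localizing subcategory, and finite intersections of full ideals are full.

By \cite{Ga}, ch.~III, Prop.~5, it remains to check that the counit $G\Gamma X\to X$ is an isomorphism for every $X\in\QQ$. It is surjective because $P$ generates $\QQ$. For injectivity it suffices to consider $G(M)\to X$, where $M\sub\Gamma X$ is a finitely generated submodule. Generators of $M$ define a morphism $f:P^{\oplus n}\to X$, and $G(M)=P^{\oplus n}/JP$ with $J=\{x\in D^{\oplus n}:fx=0\}$. Let $g=(g_1,\dots,g_n):P\to\ker f$ be any morphism. The ideal $I=\bigcap_iI_{g_i}$ is full and $gI\sub J$, so $gP=gIP\sub JP$. Since $P$ is a generator, we get $\ker f=JP$, as required.

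Finally, $D$ has no nonzero submodules in $\Null$, so its endomorphism ring in the quotient category is $\RR$.
\end{proof}

\begin{cor}
For any two complex noncommutative two-tori $T,T'$ with irrational parameters there is a rank-preserving $\C$-linear equivalence $\Qcoh(\eta_T)\simeq\Qcoh(\eta_{T'})$. The category $\Qcoh^f(\eta_T)$ is equivalent to the category of finitely presented $\RR$-modules.
\end{cor}

\begin{proof}
Take $P$ of rank $1$ on each torus. Then $\rk G(D/I)=1-\sup_{x\in I}\rk x$, and by additivity and continuity this determines $\rk G(M)$ for all $M$. The last assertion follows from $R_P\simeq\RR$ and Theorem 3.3.3 of \cite{P}.
\end{proof}

\begin{cor}\label{compl-cor}
The completion of $R_P$ in the metric $\rk((r-r')P)/\rk P$ is von Neumann's continuous regular ring, i.e., the rank completion of $D$.
\end{cor}

\begin{proof}
For an idempotent $e\in I_r$ the distance from $r$ to $re\in D$ is at most $1-\rk e$. So $D$ is dense.
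\end{proof}

\subsection{Failure of regularity}

The next theorem answers the question in the first remark at the end of \cite{P}.

\begin{thm}\label{nonreg-thm}
(i) The object $P\in\QQ$ has essential subobjects of arbitrarily small rank. In particular, $\Qcoh^f(\eta_T)$ is not semisimple.

\noindent
(ii) The ring $R_P$ has a principal left ideal that is not projective. In particular, it is neither left semihereditary nor von Neumann regular.
\end{thm}

\begin{proof}
Fix a finitary embedding and $0<\eps<1/2$. Write $D=\bigotimes_{n\ge1}M_{k_n}(\C)$, where the $k_n$ are powers of $2$ with $\sum1/k_n<\eps$. Let $D_n$ be the product of the first $n$ factors, and let $c_n$ be a minimal idempotent in the $n$-th factor.

(i) The subobject $S=\sum_nc_nP$ has rank less than $\eps\rk P$. Let $r\in R_P$ be nonzero. Since $I_rP=P$, the right ideal $rR_P$ contains a nonzero element $x$ of some $D_n$. The image of $xc_{n+1}=c_{n+1}x\ne0$ lies in $S\cap rP$. As $P$ is a generator, $S$ meets every nonzero subobject of $P$.

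(ii) Put $f_n=\prod_{i\le n}(1-c_i)$ and $e_n=f_{n-1}c_n$. The $e_n$ are orthogonal idempotents and $\rk f_n>1/2$. By (Q1) and (Q2) the subobject $\sum_{n\ \mathrm{odd}}e_nP$ is the image of some $x\in R_P$. Suppose that $R_Px$ is projective. Then the left annihilator of $x$ is $R_Py$ for an idempotent $y$. Thus $ye_m=0$ for odd $m$, and $e_m=e_my$ for even $m$.

Since $I_y$ is full, for some $n$ there is $x_0\in D_n$ with $\rk x_0>1/2$ and $yx_0\in D_n$. Choose $z\ne0$ in $x_0D_n\cap f_nD_n$. Then $yz\in D_n$. For $m>n$ we have $e_mz=zt_m$, where $t_m=c_m\prod_{n<i<m}(1-c_i)$ is a nonzero element of the product of the later factors. For odd $m$ this gives $(yz)t_m=0$, so $yz=0$. For even $m$ it then gives $zt_m=e_myz=0$. Hence $z=0$, a contradiction.
\end{proof}

\section{The convergent subalgebra}\label{conv-sec}

\subsection{Bounded morphisms}

A {\it Hermitian bundle} is a bundle whose underlying module is identified with $pA^{\oplus n}$ for a self-adjoint idempotent matrix $p$. It carries the norm given by $\|v\|^2=\sum_i\tr(v_i^*v_i)$. We call $A$-linear maps of bundles {\it smooth}. They are bounded, and $\|\cdot\|$ also denotes their operator norm.

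The algebra $A$ is stable under holomorphic functional calculus in its $C^*$-completion. So direct summands have orthogonal complements, and split embeddings have polar decompositions. By Rieffel's classification of projective modules \cite{Ri}, a smooth isometric embedding $V\to V'$ therefore exists whenever $\rk V\le\rk V'$. Note also that $p\delta$ is a holomorphic structure on any module $pA^{\oplus n}$.

A {\it Hermitian sheaf} is a subsheaf $M$ of a Hermitian bundle, with the induced norm. Direct sums of Hermitian sheaves are taken to be orthogonal. The completion $\widehat M$ is a Hilbert module over the von Neumann algebra of $(A,\tr)$. Its dimension is $\rk M$: this is clear for bundles and passes to filtering unions because the trace is normal. Hence a subsheaf of corank zero in $M$ is dense in $\widehat M$.

\begin{defi}
A morphism $M\to M'$ in $\QQ$ between Hermitian sheaves is {\it bounded} if it has a bounded representative. For a nonzero Hermitian bundle $P$ we denote by $R'_P\sub R_P$ the set of bounded endomorphisms.
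\end{defi}

By (Q1) and density, a bounded morphism extends to a well-defined operator $\widehat M\to\widehat{M'}$. This assignment is injective and respects sums and compositions. Thus $R'_P$ is a subalgebra of $R_P$, independent of the metric, and it embeds into the commutant $\NN_P$ of $A$ on $\widehat P$. This commutant is the weak closure of $\End_A(P)$, i.e., the $II_1$ factor of the conjecture.

\subsection{Gaussian ideals}

Let $\beta\in(1/2,1)$ be irrational. Over $A_{-\beta}$ the Schwartz space $\EE=\mathcal S(\R)$, with
$$(fU_1)(x)=f(x+\beta),\quad(fU_2)(x)=e^{2\pi ix}f(x),\quad\nb f=f'-2\pi i\tau xf/\beta,$$
is a stable bundle of degree $-1$ and rank $\beta$ (see \cite{PS}). A Schwartz function $w$ defines a module map
$$\sigma_w:\EE\to A_{-\beta},\qquad\sigma_w(f)=\sum_u\Big(\int_\R(fu^{-1})\,w\,dx\Big)u,$$
where $u$ runs through the monomials $U_1^mU_2^n$. For $z\in\C$ put $w_z(x)=\exp(-\pi i\tau x^2/\beta+zx)$ and $\sigma_z=\sigma_{w_z}$. Integration by parts gives $\int(\nb f)w_z=-z\int fw_z$. Together with the Leibniz rule this yields
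\begin{equation}\label{sigma-eq}
\delta\sigma_z(f)=\sigma_z(\nb f)+z\sigma_z(f).
\end{equation}

The image of $\sigma_0$ corresponds to the Gaussian projection of Boca \cite{Bo}, whose relation to Gabor frames is explained in \cite{Lu} and \cite{DLL}. The next lemma expresses the known stability of such frames under changes of the lattice (see \cite{FK}). We include a proof.

\begin{lem}\label{gauss-lem}
For $0<\eps<1/2$ there are a nonempty open interval $J\sub(1-\eps,1)$ and $z_0>0$ such that for all irrational $\beta\in J$ the map $\sigma_0$ is injective and
$$\|\sigma_z(f)-\sigma_0(f)\|\le\eps\|\sigma_0(f)\|\qquad(f\in\EE,\ |z|<z_0).$$
\end{lem}

\begin{proof}
For Schwartz functions $\gamma,w$ consider the operator $Sf=\gamma\cdot\sigma_w(f)$. Poisson summation gives Walnut's formula \cite{Wa}
$$(Sf)(x)=\sum_{l\in\Z}G_l(x)f(x+l),\qquad G_l(x)=\sum_{m\in\Z}\gamma(x+m\beta)w(x+l+m\beta).$$
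Put $|w|_*=\sup(1+x^2)|w(x)|$. Then $\sup|G_l|\le C|\gamma|_*|w|_*/(1+l^2)$ with an absolute constant $C$. Also $\langle Sf,f\rangle_{L^2}=\langle\sigma_w(f),\sigma_{\bar\gamma}(f)\rangle$. Taking $\gamma=\bar w$ we obtain
\begin{equation}\label{bessel-eq}
\|\sigma_w(f)\|\le C'|w|_*\|f\|_{L^2}
\end{equation}
with an absolute constant $C'$.

Fix an irrational $\beta_0\in(1-\eps,1)$. For $\beta=\beta_0$ the map $\sigma_0$ spans the one-dimensional space of holomorphic maps $\EE\to A_{-\beta}$. By (B2) it is injective, so by (B1) it has a left inverse $a\mapsto\gamma a$ with $\gamma\in\EE$. For this $\gamma$ and $w=w_0$ we have $S=1$, i.e., $G_0=1$ and $G_l=0$ for $l\ne0$.

Now keep $\gamma$ fixed and vary $\beta$, and with it $w_0$. Each $G_l$ is continuous in $(x,\beta)$ and $\beta$-periodic in $x$, and the above bound on $G_l$ is uniform. Hence
$$\|S-1\|\le\sup|G_0-1|+\sum_{l\neq0}\sup|G_l|\le 1/2$$
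for $\beta$ in an interval $J$ around $\beta_0$. For these $\beta$ we get $\frac12\|f\|_{L^2}^2\le\|\sigma_0(f)\|\,\|\sigma_{\bar\gamma}(f)\|$, and so $\|f\|_{L^2}\le2C'|\gamma|_*\|\sigma_0(f)\|$. It remains to apply \eqref{bessel-eq} to $w_z-w_0$, since $|w_z-w_0|_*\to0$ as $z\to0$, uniformly in $\beta$.
\end{proof}

\subsection{Runge approximation}

\begin{thm}\label{runge-thm}
Let $a:V\to V'$ be a smooth map of Hermitian bundles that is holomorphic on a subbundle $B_0\sub V$, possibly zero. For every $\eps>0$ there are a subbundle $B\supset B_0$ of corank $<\eps$ and a holomorphic map $g:B\to V'$ such that $g=a$ on $B_0$ and $\|g-a|_B\|<\eps$.
\end{thm}

\begin{proof}
Call $a$ {\it approximable} if the assertion holds for $B_0=0$.

\smallskip\noindent
{\bf Step 1}. {\it Approximable maps are closed under linear combinations, norm limits, compositions, and inversion of smooth isomorphisms.}

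The first two cases are clear. If $g:B\to V'$ and $g':B'\to V''$ approximate $a$ and $a'$, then $g'g$ approximates $a'a$ on $g^{-1}(B')$, whose corank is at most the sum of the coranks of $B$ and $B'$. If $a$ is invertible and $\|g-a|_B\|<1/(2\|a^{-1}\|)$, then $g$ is injective, $\|g^{-1}\|\le2\|a^{-1}\|$, and $g(B)$ has the same corank as $B$. On $g(B)$ we have $g^{-1}-a^{-1}=a^{-1}(a-g)g^{-1}$.

\smallskip\noindent
{\bf Step 2}. {\it Left multiplication by a monomial $u$ on $A$ is approximable.}

Write $\delta u=cu$, and take $J,z_0$ from Lemma \ref{gauss-lem}. By Weyl's equidistribution theorem there is an integer $k>|c|/z_0$ such that the fractional part $\beta$ of $-k^2\theta$ lies in $J$. The formula $U_i\mapsto U_i^k$ defines a trace-preserving embedding $\iota:A_{-\beta}\to A$ with $\delta\iota=k\iota\delta$. Moreover, $A$ is the orthogonal sum of the subspaces $\iota(A_{-\beta})U_1^mU_2^n$ with $0\le m,n<k$.

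The right ideal $B=\iota(\sigma_0\EE)A\simeq\EE\otimes_{A_{-\beta}}A$ is generated by an idempotent of trace $\beta$, and by \eqref{sigma-eq} it is preserved by $\delta$. So it is a subbundle of corank $1-\beta<\eps$. Put $z=-c/k$ and define $g:B\to A$ by
$$g(\iota\sigma_0(f)\,x)=u\,\iota\sigma_z(f)\,x\qquad(f\in\EE,\ x\in A).$$
By \eqref{sigma-eq},
$$\delta(u\,\iota\sigma_z(f))=(c+kz)\,u\,\iota\sigma_z(f)+k\,u\,\iota\sigma_z(\nb f)=g(\delta\iota\sigma_0(f)),$$
so $g$ is holomorphic. Applying Lemma \ref{gauss-lem} on each of the $k^2$ orthogonal summands we get $\|u^{-1}g(v)-v\|\le\eps\|v\|$ for $v\in B$. Since $u$ is unitary, the claim follows.

\smallskip\noindent
{\bf Step 3}. {\it Every smooth map is approximable.}

By Steps 1 and 2 this holds for maps $A^{\oplus n}\to A^{\oplus m}$. Next, let $a:V\to A^{\oplus m}$. By (Q2) and (Q1) there are subbundles $V_1\sub V$ of arbitrarily small corank with holomorphic embeddings $j:V_1\to A^{\oplus n}$. Since $j$ splits smoothly, $a|_{V_1}=a'j$ for a smooth map $a':A^{\oplus n}\to A^{\oplus m}$. So each $a|_{V_1}$ is approximable, and hence so is $a$.

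For an arbitrary target $V'$ choose a bundle $V''$ and a smooth isomorphism $b:V'\oplus V''\to A^{\oplus m}$. We have just seen that $b$ and $b\circ(a,0)$ are approximable. By Step 1, so is $a=\mathrm{pr}_{V'}\circ b^{-1}\circ b\circ(a,0)$.

\smallskip\noindent
{\bf Step 4}. Now let $B_0$ be arbitrary. By (B3) there is a subbundle $V_1\supset B_0$ of corank $<\eps/2$ with $\Ext^1(V_1/B_0,V')=0$. Then $a|_{B_0}$ extends to a holomorphic map $g_1:V_1\to V'$, and $a-g_1$ descends to a smooth map $V_1/B_0\to V'$. Approximate the latter by a holomorphic map $g_2$ on a subbundle $B/B_0$ of corank $<\eps/2$, and let $g$ be the sum of $g_1$ and the pull-back of $g_2$ to $B$.
\end{proof}

\subsection{Almost unitary isomorphisms and $K_0$}

The {\it distortion} of a bounded map $f$ is the infimum of those $c\ge1$ for which $c^{-1}\|v\|\le\|fv\|\le c\|v\|$ for all $v$. A morphism of finite distortion between Hermitian sheaves of equal rank is an isomorphism in $\QQ$, and its inverse is bounded. We have the following metric version of (Q2).

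\begin{prop}\label{unitary-prop}
Let $M,M'$ be Hermitian sheaves of the same rank $t$, and let $c>1$. Every holomorphic map $f_0:B_0\to M'$ of distortion $<c$, defined on a subbundle $B_0\sub M$, extends to an isomorphism $M\to M'$ in $\QQ$ of distortion $<c$. In particular (taking $B_0=0$), such isomorphisms exist.
\end{prop}

\begin{proof}
We can assume that $\rk B_0<t$. Choose $c'<c$ larger than the distortion of $f_0$. We construct subbundles $B_0\sub B_1\sub\cdots\sub M$ with $t-1/n<\rk B_n<t$, and compatible holomorphic maps $f_n:B_n\to M'$ of distortion $<c'$. Their union is the required isomorphism.

Given $f_{n-1}$, use (B3) to choose a subbundle $V$ with $B_{n-1}\sub V\sub M$ and $t-1/n<\rk V<t$. Choose a subbundle $V'$ with $f_{n-1}(B_{n-1})\sub V'\sub M'$ and $\rk V'\ge\rk V$. There is a smooth isometric embedding of the orthogonal complement of $B_{n-1}$ in $V$ into that of $f_{n-1}(B_{n-1})$ in $V'$. Its direct sum with $f_{n-1}$ is a smooth map $V\to V'$ of distortion $<c'$. Theorem \ref{runge-thm}, with sufficiently small $\eps$, now gives $B_n$ and $f_n$.
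\end{proof}

We can now prove the conjecture from the introduction of \cite{P}.

\begin{thm}\label{conj-thm}
Let $P$ be a nonzero bundle.

\noindent
(i) The embeddings of $R'_P$ into $R_P$ and $\NN_P$ induce isomorphisms
$$K_0(R_P)\simeq K_0(R'_P)\simeq K_0(\NN_P)\simeq\R.$$

\noindent
(ii) The norm closure of $R'_P$ in $\NN_P$ contains $\End_A(P)$. In particular, $R'_P$ is weakly dense in $\NN_P$.

\noindent
(iii) Every element of $R_P$ has the form $gs^{-1}$, where $g,s\in R'_P$ and $s$ is invertible in $R_P$.
\end{thm}

\begin{proof}
(i) Let $e\in M_n(R'_P)$ be an idempotent, and let $M_e\sub P^{\oplus n}$ be the image of a bounded representative. Then $e=jp$ and $pj=\id$, where $j$ is the inclusion of $M_e$ and $p:P^{\oplus n}\to M_e$ is bounded. If $e'=j'p'$ is another idempotent with $\rk M_{e'}=\rk M_e$, then Proposition \ref{unitary-prop} gives an isomorphism $f:M_e\to M_{e'}$ of finite distortion. The matrices $x=j'fp$ and $y=jf^{-1}p'$ over $R'_P$ satisfy $yx=e$ and $xy=e'$. So $e$ and $e'$ define isomorphic projective modules.

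Given $t\ge0$, choose $n$ and Hermitian sheaves $M,M'$ of ranks $t$ and $n\rk P-t$. Conjugating the projection onto $M$ by an isomorphism $M\oplus M'\simeq P^{\oplus n}$ of finite distortion, we get a bounded idempotent $e$ with $\rk M_e=t$. Thus $e\mapsto\rk M_e$ identifies the monoid of finitely generated projective $R'_P$-modules with $\R_{\ge0}$. The same holds for $R_P$ by (Q2), and for $\NN_P$ by the dimension theory of $II_1$ factors. The identifications are compatible because the range of the operator $e$ is $\widehat{M_e}$.

(ii) Let $a\in\End_A(P)$ and $\eps>0$. Suppose that $g_n:B_n\to P$ is a holomorphic map on a subbundle, with $\|g_n-a|_{B_n}\|<\eps$; we start with $B_0=0$. If $p_n$ is the orthogonal projection onto $B_n$, then the smooth map $a+(g_n-a)p_n$ extends $g_n$ and lies at distance $<\eps$ from $a$. By Theorem \ref{runge-thm}, $g_n$ extends to a holomorphic map $g_{n+1}$ on a subbundle of corank $<1/(n+1)$ satisfying the same inequality. The union of the $g_n$ is an element of $R'_P$ at distance $\le\eps$ from $a$.

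(iii) The graph of a representative of $r\in R_P$ is a subsheaf $M\sub P\oplus P$ of rank $\rk P$. The components $s,g$ of a bounded isomorphism $P\to M$ satisfy $g=rs$, and $s$ is invertible in $R_P$.
\end{proof}

\subsection{Independence of the torus}

To identify $R'_P$ we need a metric version of the tiling theorem. Let $N$ be a nonzero Hermitian bundle. The $C^*$-completion of $\End_A(N)$ is a matrix algebra over an irrational rotation algebra \cite{Ri}. By \cite{EE} it is a simple inductive limit of circle algebras and has real rank zero, so it is tracially AF \cite{Li}. We use only the following consequence. Given finitely many elements $x_i$ and $\la>0$, there is a finite-dimensional $C^*$-subalgebra $\mathcal B$ whose unit $p$ satisfies $\tr(1-p)<\la$ and $\operatorname{dist}(px_ip,\mathcal B)<\la$ for all $i$.

\begin{lem}\label{herm-lem}
Let $V$ be a Hermitian bundle and $c>1$. In Theorem \ref{tiling-thm} one can choose $\nu$, a metric on $N$ and an inner product on $\Hom(F,V)$ so that $\kappa_V$ has distortion $<c$.
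\end{lem}

\begin{proof}
Start with any $\nu$ given by the theorem, any metric on $N$ and any basis of $\Hom(F,V)$. Then $G=\kappa_V^*\kappa_V$ belongs to $M_n(\C)\otimes\End_A(N)$, and $G\ge c_0>0$ since $\kappa_V$ splits smoothly. We claim that for every $\la>0$ there are a Hermitian bundle $N'$, a holomorphic map $v:\C^k\otimes N'\to N$ with $v^*v\ge1/2$ and $k\rk N'>\rk N-\la$, and a self-adjoint $G'\in M_n(\C)\otimes M_k(\C)$, such that
\begin{equation}\label{gram-eq}
\|(1\otimes v)^*G(1\otimes v)-G'\otimes1\|<\la.
\end{equation}

Take $\mathcal B$ as above for the entries of $G$, with a much smaller error, and take $N'$ of very small rank. In each simple factor of $\mathcal B$ choose a minimal projection. Over the $C^*$-completion of $A$, its range contains an orthogonal sum of copies of $N'$ with a complement of rank $<\rk N'$. Moving these copies by the matrix units of $\mathcal B$, we get an isometry $v$ with $pv=v$ and $v^*\mathcal Bv\sub M_k(\C)\otimes1$. It satisfies all the required inequalities. These survive a small perturbation of $v$ in norm and a restriction to a subbundle of $N'$ of small corank. So we can first make $v$ smooth, and then make its components $v_1,\dots,v_k$ holomorphic by Theorem \ref{runge-thm}. This proves the claim.

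Now replace $\nu$ by $(\nu v_1,\dots,\nu v_k):N'\to F^{\oplus k}$. This replaces $\kappa_V$ by the injection $\kappa_V(1\otimes v)$ and raises the corank by at most $n\la$. By \eqref{gram-eq} we have $G'\ge c_0/2-\la$. So for small $\la$ the matrix $G'$ defines an inner product on $\Hom(F^{\oplus k},V)$, for which the distortion tends to $1$ as $\la\to0$.
\end{proof}

Let $|x|$ denote the operator norm of a matrix $x\in D$. Define the subalgebra of bounded elements
$$\RR'=\{r\in\RR:\ \text{there is $K$ with }|rx|\le K|x|\text{ for all }x\in I_r\}.$$

\begin{thm}\label{univ-thm}
For every nonzero bundle $P$ on $T$ there is an isomorphism $R_P\simeq\RR$ carrying $R'_P$ onto $\RR'$.
\end{thm}

\begin{proof}
Suppose that in Lemma \ref{refine-lem} the sheaf $X$ is Hermitian. In Step 1 of its proof choose $\nu$ by Lemma \ref{herm-lem}, so that $\kappa_{X_0}$ has distortion close to $1$, and take $Y,Y',X'$ to be Hermitian sheaves of the appropriate ranks. By Proposition \ref{unitary-prop} all three isomorphisms \eqref{three-eq} can be chosen with distortion close to $1$. Using an orthonormal basis of $H(X_0)\oplus\C^{k'}$, we obtain $w$ with distortion as close to $1$ as we wish. Step 2 is unchanged.

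Carry out the construction of Proposition \ref{finitary-prop} in this way, keeping the product of all the distortions below $\sqrt2$. We get a finitary embedding with $D\sub R'_P$ and $\frac12|x|\le\|x\|\le2|x|$ for $x\in D$. Identify $R_P$ with $\RR$ by Theorem \ref{main-thm}. If $r\in R'_P$, then $|rx|\le4\|r\|\,|x|$ for $x\in I_r$, so $r\in\RR'$.

Conversely, let $r\in\RR'$ with constant $K$, and let $B$ be a subbundle of the domain of a representative of $r$. The ideal $I_r$ contains self-adjoint idempotents $e$ of rank arbitrarily close to $1$. For them $\|re\|\le2K$, and $r=re$ on $eP$. So the bounded operator $r|_B$ has norm at most $2K$ on subsheaves of $B$ of arbitrarily small corank. The orthogonal projections onto their closures tend strongly to the identity of $\widehat B$, whence $\|r|_B\|\le2K$. This holds for all $B$, so $r\in R'_P$.
\end{proof}

\end{document}
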